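\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{stat}{Statement}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\kap}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\begin{document}

\centerline{\Large Eigenfunction Expansions for}
\vspace{0.2cm}
\centerline{\Large Spectrally Meromorphic Operators}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\LARGE Abstract}. {\it We study 1D Schr\"odinger operators with real poles
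$n(n+1)/x^2$ through which all solutions pass without branching. Grinevich
and Novikov proved decomposition theorems in the corresponding spaces of
singular functions for finite-gap and multisoliton potentials. They proposed
to extend them to all real periodic and rapidly decreasing potentials, and
asked for a completion of these spaces. We do both. For every real periodic
potential and every unitary Bloch multiplier, the eigenfunctions form an
orthonormal basis of a Pontryagin space up to a finite-dimensional summand,
and the expansions converge with all derivatives and singular parts. For
complex potentials the series converge with brackets, which cannot be
omitted. The periodic result extends to operators of any order. On the whole
line we prove an inversion formula and a Paley--Wiener theorem with no
assumption at infinity.}

\section*{Main Constructions and Results}

{\bf Singular potentials and the indefinite metric}

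\vspace{0.2cm}

Let $X=\{x_j\}\subset\RR$ be a locally finite set, with a positive integer
$n_j$ attached to each point. Points outside $X$ are called regular. Near
$x_j$ we write $y=x-x_j$. Denote by $\cA_n$ the algebra of smooth germs $g$
at $y=0$ with
$$
g'(0)=g'''(0)=\ldots=g^{(2n-1)}(0)=0 .
$$
We study $L=-\partial^2+u$, where the potential $u$ is smooth outside $X$,
possibly complex, and
\begin{equation}\label{adm}
u-n_j(n_j+1)/y^2\in\cA_{n_j}\quad\mbox{at every } x_j .
\end{equation}
We call such potentials {\it admissible}. If $u$ is meromorphic near $X$,
then (\ref{adm}) says exactly that all solutions of $L\psi=\lambda\psi$ are
meromorphic there for all $\lambda$ \cite{DG,GN}. We do not assume
analyticity.

The space $\cF_X$ of Grinevich and Novikov \cite{GN} consists of the
functions $f$, smooth outside $X$, with $y^{n_j}f\in\cA_{n_j}$ at every
$x_j$. Convergence in $\cF_X$ means locally uniform convergence with all
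derivatives, of $f$ outside $X$ and of $y^{n_j}f$ near $x_j$. It implies
convergence of the singular coefficients, and of the regular remainders with
all derivatives. Let $\cF^c$ be the subspace of compactly supported
functions. For $T$-periodic data and $|\kap|=1$, let $\cF_\kap$ be the
subspace defined by $f(x+T)=\kap f(x)$.

Let $\cE$ be the class of functions, smooth outside $X$, which become smooth
at each $x_j$ after multiplication by a power of $y$. They have formal
Laurent series at the points $x_j$. A function in $\cE$ without residues has
a primitive in $\cE$, unique up to a constant, and this defines its integral
between regular points. For meromorphic functions it is the integral along a
path which goes around the poles. Put
$$
(f,g)=\int fg\,dx,\qquad \la f,g\ra=(f,\bar g),\qquad W(f,g)=fg'-f'g .
$$
In $\cF_\kap$ the product $\la f,g\ra$ is taken over one period. The
following facts are those of \cite{GN}; Appendix~1 contains a proof for the
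smooth class.

\begin{stat}\label{st1}
The operator $L$ preserves $\cF_X$. For each $\lambda$, the solutions of
$L\psi=\lambda\psi$ in $\cE$ lie in $\cF_X$ and are parametrized by their
Cauchy data at any regular point. Products of elements of $\cF_X$ have no
residues. The form $\la\cdot,\cdot\ra$ has exactly
$l_X=\sum_j[(n_j+1)/2]$ negative squares on $\cF^c$, and also on $\cF_\kap$
if the sum is taken over one period.
\end{stat}

The Lagrange identity $W(f,g)'=gLf-fLg$ shows that $L$ is symmetric in this
metric when $u$ is real.

Theorems 1, 1$'$ and 1$''$ of \cite{GN} give eigenfunction decompositions
for periodic finite-gap potentials with a nonsingular canonical contour, and
for multisoliton potentials. Their authors proposed to extend them to all
real periodic and rapidly decreasing admissible potentials, and raised the
problem of completing the spaces. They also named an obstacle: their method
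leads to complex Hill operators, whose root functions need not form a basis
\cite{GT,DM}. Later they considered operators of arbitrary order
\cite{GN14,GN16}, with completeness listed as a question in \cite{GN14}; see
also the survey \cite{GN17}. We know of no decomposition theorem in $\cF_X$
beyond the algebro-geometric case.

{\bf We remove the finite-gap assumption and all genericity assumptions.}

\vspace{0.3cm}

{\bf Periodic potentials with a fixed multiplier}

\vspace{0.2cm}

Let $\Pi_\kap$ be the completion of $\cF_\kap$ to a Pontryagin space with
$l_X$ negative squares. Lemma~\ref{lemM} identifies it with a Sobolev space.
We denote by $\|\cdot\|$ any Hilbert norm which defines its topology.

\begin{thm}\label{t1}
Let $u$ be any periodic admissible potential, and let $|\kap|=1$.

{\rm (a)} There are finite-dimensional subspaces $E_0,E_1,\ldots$ of
$\cF_\kap$, each a sum of root subspaces of $L$, such that every
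$f\in\Pi_\kap$ is uniquely the sum of an unconditionally convergent series
$\sum f_j$ with $f_j\in E_j$. For $j\ge1$ we have $\dim E_j=1$ if
$\kap\ne\pm1$, and $\dim E_j=2$ if $\kap=\pm1$. The element $f$ lies in
$\cF_\kap$ if and only if $\|f_j\|$ decreases faster than any power of $j$.
In that case the series converges absolutely in $\cF_X$.

{\rm (b)} Let $u$ be real. Then $\Pi_\kap$ is an orthogonal sum $E\oplus H$.
The subspace $E\subset\cF_\kap$ is $L$-invariant, has dimension at most
$3l_X$ and carries all the negative squares. The space $H$ is a Hilbert space
with an orthonormal basis of eigenfunctions $\Psi_\nu\in\cF_\kap$, whose
eigenvalues are real and are numbered by increasing modulus. Thus
\begin{equation}\label{series}
f=f_E+\sum_\nu c_\nu\Psi_\nu,\qquad f_E\in E,\quad c_\nu=\la f,\Psi_\nu\ra .
\end{equation}
The map $f\mapsto(f_E,(c_\nu))$ is a bijection of $\Pi_\kap$ onto
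$E\oplus\ell^2$, and $\cF_\kap$ corresponds to the rapidly decreasing
sequences. For $f\in\cF_\kap$ the series (\ref{series}) converges absolutely
in $\cF_X$. The operator $L$ is essentially self-adjoint on $\cF_\kap$.
\end{thm}

The component $f_E$ is found by inverting the Gram matrix of a basis of $E$.
Two examples, checked in Appendix~1, show that the form of the theorem is
forced. For $u=2/\sin^2x$ and $\kap=-1$ the eigenfunctions alone are
incomplete, so associated functions must be allowed in $E$. For the complex
potential $u=2\cos2(x+i\eta)$, $\eta>0$, and $\kap=1$, some smooth function
has a divergent eigenfunction series. So the two-dimensional blocks in (a)
cannot be split in general.

\vspace{0.3cm}

{\bf Arbitrary potentials on the line}

\vspace{0.2cm}

Assume that $0\notin X$. Let $\Phi(x,\lambda)=(\Phi_1,\Phi_2)$ be the row of
solutions with Cauchy data $(1,0)$ and $(0,1)$ at $0$. The Fourier transform
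of $f\in\cF^c$ is the column $\hat f(\lambda)=(f,\Phi^t(\cdot,\lambda))$. Let
$PW_a$ be the space of entire functions $F(\lambda)$ such that
$$
|F(k^2)|\le C_d(1+|k|)^{-d}e^{a|\Im k|}\quad\mbox{for every } d,
$$
and let $PW=\bigcup_aPW_a$.

\begin{thm}\label{t2}
Let $u$ be any admissible potential, real or complex.

{\rm (a)} If $\pm a$ are regular points, then $f\mapsto\hat f$ is a bijection
from the functions in $\cF_X$ supported in $[-a,a]$ onto $PW_a\times PW_a$.
It turns $L$ into multiplication by $\lambda$.

{\rm (b)} There is a linear functional $\rho$ on $2\times2$ matrices with
entries in $PW$, given by the contour integral (\ref{rho}) below, such that
for $f,g\in\cF^c$
\begin{equation}\label{inv}
f(x)=\rho\bigl(\hat f\,\Phi(x,\cdot)\bigr),\qquad
(f,g)=\rho\bigl(\hat f\,\hat g^{\,t}\bigr).
\end{equation}
On each compact interval the first integral converges absolutely in the
topology of $\cF_X$.
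\end{thm}

Here $X$ may be infinite, the $n_j$ may be unbounded, and $u$ may behave
arbitrarily at infinity. For $X=\emptyset$ the functional $\rho$ is
Marchenko's generalized spectral function \cite{Mar}. The next theorem tells
when it is a positive measure apart from finitely many points.

\begin{thm}\label{t3}
Let $u$ be real and admissible. If $X$ is finite, there are a polynomial
$q\ne0$ of degree at most $l_X$ and a nonnegative $2\times2$ matrix measure
$\sigma$ on $\RR$ such that, with
$p(\lambda)=q(\lambda)\overline{q(\bar\lambda)}$,
\begin{equation}\label{defin}
\rho(pG)=\int_\RR\tr(G\,d\sigma)
\end{equation}
for all matrices $G$ over $PW$. If $X$ is infinite, then (\ref{defin}) holds
for no $q\ne0$ and no $\sigma\geq0$.
\end{thm}

To turn (\ref{defin}) into an expansion, fix $\chi\in PW$ with no zero in
common with $p$. Let $G_x=\hat f\,\Phi(x,\cdot)$, and let $r_x$ be the matrix
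polynomial of degree less than $\deg p$ for which $G_x-\chi r_x$ is divisible
by $p$. Then
\begin{equation}\label{exp3}
f(x)=\int_\RR\tr\Bigl(\frac{G_x-\chi r_x}{p}\,d\sigma\Bigr)+\rho(\chi r_x),
\end{equation}
and the integral converges absolutely in $\cF_X$. The last term is a finite
combination of solutions and their $\lambda$-derivatives at the zeros of $p$.

\vspace{0.3cm}

{\bf Periodic and decreasing potentials on the line}

\vspace{0.2cm}

In these two classes the expansion is explicit. For periodic $u$, let
$\Delta(\lambda)$ be the trace of the monodromy matrix, and let $\Gamma$ be
the curve $\kap+\kap^{-1}=\Delta(\lambda)$. Its canonical contour $C$ is given
by $\kap=e^{i\theta}$, $\theta\in\RR$, and is oriented by increasing
$\theta$. Let $\Psi$ and $\Psi^*$ be Bloch solutions with multipliers $\kap$
and $\kap^{-1}$. For $f\in\cF^c$ put
$$
\omega_f=\frac{(f,\Psi^*)\,\Psi}{2\pi i\,W(\Psi,\Psi^*)}\,d\lambda .
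$$

\begin{thm}\label{t4}
Let $u$ be any real periodic admissible potential. For every $f\in\cF^c$,
$$
f=\lim_{\varepsilon\to0}\int_{C\cap\{|\kap^2-1|\ge\varepsilon\}}\omega_f
\quad\mbox{in }\cF_X .
$$
There is $\Lambda$ such that the part of $C$ with $|\lambda|>\Lambda$ lies
over the real axis, its Bloch solutions have positive square over a period,
and the integral over it converges absolutely. On the remaining compact part,
$\omega_f$ can have poles only over multiple roots of $\Delta^2-4$. If it has
none, the whole integral converges absolutely, even when $C$ is singular.
\end{thm}

Now let $X$ be finite and let $u$ be integrable near $\pm\infty$. This
includes the class $u=O(1/x^2)$ of \cite{GN}. Let
$\phi_\pm(x,k)\sim e^{\pm ikx}$, $x\to\pm\infty$, be the Jost solutions,
continued through $X$. Put $\alpha(k)=W(\phi_+,\phi_-)/(-2ik)$. For
$\lambda=k^2$, $\Im k\geq0$, define the Green operator
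\begin{equation}\label{green}
R(\lambda)f=\frac{1}{W(\phi_+,\phi_-)}
\Bigl(\phi_+\int_{-\infty}^x\phi_-f+\phi_-\int_x^{\infty}\phi_+f\Bigr).
\end{equation}

\begin{thm}\label{t5}
Let $u$ be real and admissible, with $X$ finite and $u$ integrable near
$\pm\infty$. The zeros $k_\nu$ of $\alpha$ in $\Im k>0$ can accumulate only at
$0$. For $f\in\cF^c$ and every $\varepsilon>0$ different from all $|k_\nu|$,
we have in $\cF_X$
\begin{equation}\label{exp5}
f=\frac1{2\pi}\int\limits_{|k|>\varepsilon}\frac{(f,\phi_-)}{\alpha}\,\phi_+\,dk
-\sum_{|k_\nu|>\varepsilon}\Res_{\lambda=k_\nu^2}Rf
-\frac1{2\pi i}\oint\limits_{|\lambda|=\varepsilon^2}Rf\,d\lambda ,
\end{equation}
where the first integral is over real $k$. If $xu$ is integrable near
$\pm\infty$, there are finitely many $k_\nu$, and (\ref{exp5}) holds with
$\varepsilon=0$ and without the last term. If all derivatives of $u$ are
bounded near $\pm\infty$, these formulas hold for every $f\in\cF_X$ of
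Schwartz class at infinity.
\end{thm}

The small circle is needed already for $u=2/x^2$. There $\alpha=1$ and
$\phi_\pm=e^{\pm ikx}(1\pm i/(kx))$, so the integrand has a double pole at
$k=0$.

\vspace{0.3cm}

{\bf Operators of higher order}

\vspace{0.2cm}

Let $L=D^r+u_2D^{r-2}+\ldots+u_r$, where $D=-i\partial$, $r\ge2$, and the
coefficients are periodic, smooth outside $X$ and meromorphic near $X$.
Following \cite{GN14,GN16}, we call $L$ {\it s-meromorphic} if all solutions
of $L\psi=\lambda\psi$ are meromorphic near $X$ for all $\lambda$. Let $\cF^L$
consist of those $f\in\cE$ whose Laurent series at each $x_j$ agrees, to any
prescribed order, with that of a finite sum of such solutions. Its topology
is defined like that of $\cF_X$, with $n_j$ the largest pole order of a
solution.

\begin{thm}\label{t6}
Let $L$ be periodic and s-meromorphic, and let $|\kap|=1$. There are
finite-dimensional sums of root subspaces $E_j\subset\cF^L_\kap$, with
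$\dim E_j\le2$ for $j\ge1$, such that every $f\in\cF^L_\kap$ is uniquely the
sum of a series $\sum f_j$, $f_j\in E_j$, absolutely convergent in $\cF^L$.
If $L$ is formally self-adjoint, then Theorem~\ref{t1}(b) holds, with $l_X$
equal to the dimension of the space of principal parts on one period.
\end{thm}

The reduction to a smooth complex operator by Darboux--Crum transformations
is the idea of \cite{GN}. We add two things. The reduction can be made
periodic without a finite-gap curve (Lemma~\ref{lemP}). It also turns the
indefinite metric into the form of an elliptic operator with smooth
coefficients (Lemma~\ref{lemM}). This form is positive at high energies, and
that removes the obstacle mentioned above.

The other tools are classical: perturbation of spectral projections
\cite{Kato}, contour integration of the Green function \cite{Nai},
definitizing polynomials \cite{IKL}, passage to the limit from finite
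intervals \cite{LS}, and integration over multipliers \cite{Gel}. Principal
values in expansions for smooth complex Hill operators appear in \cite{Vel}.
Expansions for interior inverse-square singularities with matching conditions
were studied by Yurko \cite{Yu}, and Pontryagin space models of the Bessel
operator by Dijksma and Shondin \cite{DS}. Scattering data for the case of all
$n_j=1$ were constructed in \cite{APP}.

\section*{Appendix 1. Proof of Theorem~\ref{t1}}
\addtocounter{section}{1}\setcounter{subsection}{0}

\subsection{Notations and local theory}

We write $\cF=\cF_X$, and put $n(x)=n_j$ at $x_j$ and $n(x)=0$ elsewhere.
Compact intervals always have regular endpoints. The seminorms of $\cF$ on
such an interval $I$ are the $C^d$-norms of
$f\prod_{x_j\in I}(x-x_j)^{n_j}$. The integral $\int_Ifg$ is continuous in
these seminorms. So is any differential operator with coefficients in $\cE$
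which maps one space of this kind into another, because division by $y$ is
continuous on smooth functions vanishing at $0$.

\begin{proof}[Proof of Statement~\ref{st1}]
Near a singular point put $u_0=u-n(n+1)/y^2$ and $f=y^{-n}g$. Then
$$
(L-\lambda)f=y^{-n}\bigl(\cD g+(u_0-\lambda)g\bigr),\qquad
\cD=-\partial^2+2ny^{-1}\partial ,
$$
and $\cD y^d=d(2n+1-d)y^{d-2}$. Since $\cD$ kills $y^{2n+1}$, it preserves
$\cA_n$. Hence $L$ preserves $\cF$.

For a formal solution $\sum g_dy^d$, the recursion gives
$g_1=g_3=\ldots=g_{2n-1}=0$. The equation for $g_{2n+1}$ then reads $0=0$, so
$g_0$ and $g_{2n+1}$ are free. By Borel's lemma, a formal solution is the
Taylor series of a smooth $g^*$, and $\varphi=\cD g^*+(u_0-\lambda)g^*$ is
flat at $0$. The function $g^*+w$ is an exact solution if
$$
w(y)=\frac1{2n+1}\int_0^y(y^{2n+1}t^{-2n}-t)
\bigl((u_0-\lambda)w+\varphi\bigr)(t)\,dt .
$$
The integral operator sends $O(y^d)$ to $O(y^{d+2})$ for $d\ge2n$. So
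successive approximations converge near $0$ to a flat $w$, and its
derivatives are flat by the equation. We obtain two solutions in $\cF$, of
orders $-n$ and $n+1$. They form a basis on each side of the singular point.
A solution in $\cE$ has the same Laurent series on both sides, so it is the
same combination of them on both sides.

A product of elements of $\cF$ lies in $y^{-2n}\cA_n$ and so has no residue.

The functions without poles form a subspace of codimension $l_X$, on which
the form is positive. Suppose $l_X<\infty$ and let $Y$ be a complement. Take
cut-offs $0\le\zeta_\varepsilon\le1$, equal to $1$ near $X$ and decreasing to
$0$ outside $X$. For $0\ne f\in Y$,
$$
\la\zeta_\varepsilon f,\zeta_\varepsilon f\ra=\la f,f\ra-
\int(1-\zeta_\varepsilon^2)|f|^2
$$
decreases to $-\infty$. By compactness of the unit sphere of $Y$, the form is
negative on $\zeta_\varepsilon Y$ for small $\varepsilon$. If $l_X=\infty$,
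apply this to finite parts of $X$.
\end{proof}

\subsection{Reduction to a smooth operator}

A solution $\psi$ has a {\it node} at $x$ if $y^{n(x)}\psi$ vanishes there.
Let $L\psi=\mu\psi$, with $\psi$ nodeless. Put
$$
Q_1=\partial-\psi'/\psi,\qquad B_1=-\partial-\psi'/\psi,\qquad
L_1=-\partial^2+u-2(\psi'/\psi)' .
$$
Then $L-\mu=B_1Q_1$ and $L_1-\mu=Q_1B_1$.

\begin{lem}\label{lemD}
The operator $L_1$ is admissible, with every $n_j$ lowered by one. If $\cF_1$
is its space, then $Q_1\cF\subset\cF_1$ and $B_1\cF_1\subset\cF$.
\end{lem}

\begin{proof}
Only the singular points need checking. There $\psi=y^{-n}\gamma$, with
$\gamma$ invertible in $\cA_n$. The new potential is
$n(n-1)/y^2+u_0-2(\log\gamma)''$, and $(\log\gamma)''\in\cA_{n-1}$. Next,
$Q_1f=\psi(f/\psi)'$ and $(f/\psi)'\in y\cA_{n-1}$. Finally,
$B_1f_1=-\psi^{-1}(\psi f_1)'$, where $\psi f_1=y^{1-2n}g$ with
$g\in\cA_{n-1}$. We have $(\psi f_1)'=y^{-2n}((1-2n)g+yg')$. The coefficient
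of $y^{2n-1}$ in the bracket vanishes, so the bracket lies in $\cA_n$.
\end{proof}

Fix a compact interval $I$ and any $\mu$. The solutions with a node at a
given point form a complex hyperplane. The union of these hyperplanes over
$I$ has measure zero, since they depend smoothly on the point outside the
finite set $X\cap I$. So nodeless solutions exist on $I$. After
$N\ge\max n_j$ steps we reach an operator $\tilde L=-\partial^2+\tilde u$
which is smooth on $I$. Put $Q=Q_N\cdots Q_1$, $B=B_1\cdots B_N$ and
$P(\lambda)=\prod(\lambda-\mu_i)$. Then
\begin{equation}\label{chain}
\begin{gathered}
Q\cF\subset C^\infty,\qquad BC^\infty\subset\cF,\qquad
QL=\tilde LQ,\qquad LB=B\tilde L,\\
BQ=P(L),\qquad QB=P(\tilde L).
\end{gathered}
\end{equation}
If $P(\lambda)\ne0$, then $B$ maps the solutions for $\tilde L$ bijectively
onto the solutions for $L$. The $\mu_i$ are at our disposal, so
$\Phi(\cdot,\lambda)$ is an entire function with values in $\cF$.

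For large $k$ with $\Im k\ge0$, let $\tilde e_\pm$ be the Jost solutions, for
$\lambda=k^2$, of a compactly supported smooth extension of $\tilde u$. They
are holomorphic in $k$ and satisfy, for every $d$,
\begin{equation}\label{as1}
\tilde e_\pm^{(d)}=(\pm ik)^de^{\pm ikx}\bigl(1+O(1/k)\bigr)
\end{equation}
uniformly on $I$. Put $e_\pm=(\mp ik)^{-N}B\tilde e_\pm$. These solutions for
$L$ satisfy (\ref{as1}) at every regular point of $I$. On any subinterval
$I'$, each seminorm of $e_\pm$ is at most
\begin{equation}\label{as2}
C|k|^d\max_{I'}|e^{\pm ikx}|
\end{equation}
for some $C$ and $d$.

Let $C^\infty_\kap$ and $H^s_\kap$ be the smooth and Sobolev spaces of
functions with multiplier $\kap$. The Sobolev norms are denoted by
$\|\cdot\|_s$.

\begin{lem}\label{lemP}
If $u$ is periodic, then (\ref{chain}) can be arranged on the whole line,
with $N\geq2$ and periodic coefficients, in such a way that
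$B:C^\infty_\kap\to\cF_\kap$ is a topological isomorphism for every
$|\kap|=1$.
\end{lem}

\begin{proof}
We first find $\mu$ at which no multiplier is unimodular and one Bloch
solution is nodeless. Assume $0\notin X$, and use the local construction on
$I=[0,T]$. Let $k$ be large and $|\arg k-\pi/2|<\pi/4$. Comparing Cauchy data
at $0$ and $T$, we see that the shift by $T$ has the matrix
$$
\bigl(1+O(1/k)\bigr)\diag(e^{-ikT},e^{ikT})
$$
in the basis $e_-,e_+$. So no multiplier is unimodular, and the large one has
an eigenvector $e_-+O(1/k)e_+$, holomorphic in $k$. Up to a factor it equals
$B\tilde\psi$, where
$\tilde\psi^{(d)}=(-ik)^de^{-ikx}(1+O(1/k))$ on $I$ for every $d$.

Fix $x\in I$. The operator $y^{n(x)}B$ maps smooth germs at $x$ to smooth
germs, so its coefficients are smooth at $x$. They do not all vanish at $x$,
because the range of $B$ contains a solution with no node at $x$. Hence the
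value $g(x,k)$ of $y^{n(x)}B\tilde\psi$ at $x$ is asymptotic to a nonzero
multiple of $k^de^{-ikx}$ for some $d$. In particular $g(x,\cdot)\not\equiv0$.

The points of $X\cap I$ therefore exclude only countably many $k$. If
$g(x,k)=0$ at a regular $x$, then $\partial_k^dg=0\ne\partial_k^{d+1}g$ at
$(x,k)$ for some $d$. By the implicit function theorem, all such pairs lie on
countably many smooth curves $k=k(x)$. The excluded values of $k$ have zero
area, and any other value gives the required $\mu=k^2$.

Apply Lemma~\ref{lemD} with this solution, and repeat. All coefficients are
periodic. Consecutive operators have the same multipliers for
$\lambda\ne\mu_i$, and so for all $\lambda$ by continuity. Thus $P(\tilde L)$
is invertible on $C^\infty_\kap$, and $B$ is injective there by
(\ref{chain}). The kernel of each $Q_i$ in $\cE$ is spanned by a Bloch
solution with a non-unimodular multiplier, so $Q$ is injective on functions
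with multiplier $\kap$. For $f\in\cF_\kap$ put $v=P(\tilde L)^{-1}Qf$. Then
$Q(f-Bv)=0$, so $f=Bv$.
\end{proof}

\subsection{The metric as an elliptic form}

\begin{lem}\label{lemM}
Let $B^\dagger$ be the formal Hermitian adjoint of $B$. The operator
$M=B^\dagger B=(-\partial^2)^N+\ldots$ has smooth periodic coefficients, and
$$
\la Bv,Bw\ra=\int_0^T(Mv)\,\bar w\,dx,\qquad v,w\in C^\infty_\kap .
$$
The space $H^N_\kap$ with this form is a Pontryagin space, and $B$ identifies
it with $\Pi_\kap$. With constants $c,C>0$ independent of $\kap$,
\begin{equation}\label{gard}
\la Bv,Bv\ra\ge c\|v\|_N^2-C\|v\|_0^2 .
\end{equation}
\end{lem}

\begin{proof}
For smooth $v,w$, the difference $Bv\,\overline{Bw}-(Mv)\bar w$ is the
derivative of a function in $\cE$. That function is periodic if
$v,w\in C^\infty_\kap$. The first term has no residues, so $(Mv)\bar w$ has
none. As $w$ is arbitrary, $Mv$ has no poles. Taking $v=1,x,x^2,\ldots$, we
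see that the coefficients of $M$ are smooth. The formula for the product
follows. Inequality (\ref{gard}) is G\aa rding's inequality; the boundary
terms in its proof cancel for every $|\kap|=1$.

So $M$ is elliptic and self-adjoint in $H^0_\kap$, with discrete spectrum
bounded below. The metric is nondegenerate on $\cF_\kap$, as one sees by
testing with functions supported outside $X$. Hence $\ker M=0$, and
$\int(|M|v)\bar v$ is equivalent to $\|v\|_N^2$. Thus $H^N_\kap$ is a
Pontryagin space in which $C^\infty_\kap=B^{-1}\cF_\kap$ is dense.
\end{proof}

\subsection{Decomposition for the smooth operator}

Let $\lambda^0_1<\lambda^0_2<\ldots$ be the distinct eigenvalues of
$-\partial^2$ in $C^\infty_\kap$. We have $\lambda_j^0\asymp j^2$ and
$\lambda^0_{j+1}-\lambda^0_j\asymp j$. For $j>1$ their multiplicity is two if
$\kap=\pm1$, and one otherwise. Surround each $\lambda^0_j$ by a circle of
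radius $\delta j$, with $\delta$ small and fixed.

Multiplication by $\tilde u$ is bounded in each $H^s_\kap$, $s=0,1,\ldots$ So
for large $j$ the resolvents of $\tilde L$ and $-\partial^2$ differ by
$O(j^{-2})$ on the $j$-th circle. The corresponding Riesz projections satisfy
\begin{equation}\label{proj}
\|\pi_j-\pi_j^0\|_{H^s_\kap\to H^s_\kap}\le C_s/j .
\end{equation}
Choose $j_0$ so large that for $j>j_0$ these norms are less than $1$ when
$s=0$. We also require that the circle
$|\lambda|=(\lambda^0_{j_0}+\lambda^0_{j_0+1})/2$ avoid the spectrum of
$-\partial^2+t\tilde u$ for $0\le t\le1$. The projections $\pi_0$ and
$\pi_0^0$ defined by this circle then have equal rank. All the projections
have finite-dimensional ranges of smooth functions, and so are bounded in
every $H^s_\kap$.

Take any isomorphism $U_0$ from the range of $\pi_0^0$ onto that of $\pi_0$,
and put
$$
U=U_0\pi_0^0+\sum_{j>j_0}\pi_j\pi_j^0 .
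$$
Apart from a term of finite rank, $U-1$ equals
$\sum(\pi_j-\pi_j^0)\pi_j^0$. The $\pi_j^0$ are mutually orthogonal in
$H^s_\kap$. By (\ref{proj}) and the Cauchy--Schwarz inequality, this series
converges in operator norm, so $U-1$ is compact. If $Uv=0$, then applying
each $\pi_j$ gives $\pi_j^0v=0$, and so $v=0$. Hence $U$ is invertible in
every $H^s_\kap$, and $\pi_jU=U\pi_j^0$. Consequently $v=\sum\pi_jv$
unconditionally in $H^s_\kap$, and
\begin{equation}\label{norms}
\|v\|_s^2\asymp\|\pi_0v\|_0^2+\sum_{j>j_0}j^{2s}\|\pi_jv\|_0^2 .
\end{equation}

\subsection{End of the proof}

Let $E_j$ be the image under $B$ of the range of $\pi_j$. After renumbering,
part (a) follows from (\ref{norms}) and Lemmas~\ref{lemP} and~\ref{lemM}.

Let $u$ be real. For $v$ in the range of $\pi_j$, (\ref{norms}) gives
$\|v\|_0\le Cj^{-N}\|v\|_N$. By (\ref{gard}),
$\la Bv,Bv\ra\asymp\|v\|_N^2$ on these ranges, uniformly for large $j$. Add
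the finitely many remaining blocks to $E_0$. On each $E_j$ with $j\geq 1$,
the operator $L$ is now symmetric in a positive metric. So it has there an
orthonormal eigenbasis with real eigenvalues. Different blocks have disjoint
spectra, and only the spectrum of $E_0$ can be nonreal. Hence the blocks are
mutually orthogonal, and $E_0$ is nondegenerate with $l_X$ negative squares.

By the canonical form of a self-adjoint matrix in an indefinite metric
\cite{GLR}, $E_0$ is an orthogonal sum of real Jordan blocks and of pairs of
complex conjugate blocks. A summand of dimension $d$ has at least $[d/2]$
negative squares. Let $E$ be the sum of all summands except the positive
one-dimensional ones. Each summand of $E$ has dimension at most three times
its number of negative squares, so $\dim E\le3l_X$.

The positive one-dimensional summands, together with the bases of the $E_j$
for $j\geq 1$, give the $\Psi_\nu$. The assertions about (\ref{series}) follow
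from (a) and (\ref{norms}). Finally, $L$ is the sum of a self-adjoint matrix
in $E$ and a real diagonal operator in $H$, and its domain contains all
$\Psi_\nu$. So it is essentially self-adjoint. \qed

\subsection{Two examples}

Let $u=2/\sin^2x$, $T=\pi$, $\kap=-1$. The function $\Psi=1/\sin x$ satisfies
$L\Psi=\Psi$, and $(L-1)\sin x=2\Psi$. By symmetry, $\Psi$ is orthogonal to
all eigenfunctions in $\cF_{-1}$, including itself. So these eigenfunctions
are incomplete.

Let $u=2\cos2(x+i\eta)$, $T=\pi$, $\kap=1$. The loss of the basis property for
this potential is known \cite{DM}; here is the argument for smooth functions.
For $\eta=0$ the periodic eigenvalues are simple by Ince's theorem \cite{MW}.
By (\ref{proj}), the real even normalized eigenfunctions are
$\varphi_j=\sqrt{2/\pi}\cos2jx+O(1/j)$ in $L^2$. For $\eta>0$ the
corresponding eigenfunctions are $\psi_j=\varphi_j(x+i\eta)$, and their terms
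in the series of $f$ are $\psi_j\int_0^\pi f\psi_j$. For $f=e^{2ijx}$ the
$j$-th term has $L^2$-norm at least $ce^{4j\eta}$. This is not bounded by any
Sobolev norm of $f$. By the Banach--Steinhaus theorem, the terms are unbounded
for some smooth $f$.

\section*{Appendix 2. Proofs of Theorems~\ref{t2} and~\ref{t3}}
\addtocounter{section}{1}\setcounter{subsection}{0}

\subsection{The spectral functional}

Take $I=[-b,b]$. Expressing $\Phi$ through $e_\pm$, we find from (\ref{as2})
that each seminorm of $\Phi(\cdot,k^2)$ on $I$ is at most
\begin{equation}\label{phi}
C(1+|k|)^de^{b|\Im k|}.
\end{equation}
The Lagrange identity gives $\widehat{Lf}=\lambda\hat f$. Apply (\ref{phi})
with $b=a$ to all the functions $L^if$. We get $\hat f\in PW_a\times PW_a$ when
$f$ is supported in $[-a,a]$.

By a {\it pair for $b$} we mean solutions $\psi_\pm=\Phi_1+m_\pm\Phi_2$,
holomorphic in $k$ for $\Im k\geq h$, such that
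\begin{equation}\label{pair}
\psi_\pm'(\pm b)/\psi_\pm(\pm b)=\pm ik\bigl(1+O(1/k)\bigr).
\end{equation}
One example is $e_\pm/e_\pm(0)$. By (\ref{pair}), $\psi_\pm$ is proportional to
$e_\pm+O(1/k)e^{2ikb}e_\mp$. So $\psi_\pm$ satisfy (\ref{as2}) on $I$, and
(\ref{as1}) at its regular points. For large $h$ we have
$m_\pm=\pm ik(1+O(1/k))$. The functions $m_\pm$ of two pairs for $b$ differ by
$O(e^{-2b\Im k})$, and a pair for $b$ is also a pair for any smaller $b$. Put
$$
\cN=\frac1{m_--m_+}\binom{1}{m_+}(1,\;m_-),\qquad
J=\cN-\cN^t=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
For a matrix $G$ over $PW_a$, take $b>a/2$ and define
\begin{equation}\label{rho}
\rho(G)=\frac1{2\pi i}\int_{\Im k=h}\tr(\cN G)\,d\lambda,\qquad\lambda=k^2 ,
\end{equation}
where the line is traversed from left to right. The integral converges
absolutely and does not depend on large $h$. Letting $h\to\infty$, we see that
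it does not depend on the pair or on $b$ either. For $F\in PW$ we have
$\int_{\Im k=h}F\,d\lambda=0$, because the line can be moved to the real axis,
where the integrand is odd. Hence $\cN$ may be replaced by $\cN^t$ in
(\ref{rho}).

\subsection{The inversion formula}

Let $f\in\cF$ be supported in $(-b,b)$, and let $x\in(-b,b)$ be regular.
Define $R(\lambda)f$ by (\ref{green}), with $\psi_\pm$ in place of $\phi_\pm$.
Then
\begin{equation}\label{RV}
\Phi(x)\cN\hat f=\frac{(f,\psi_-)\,\psi_+(x)}{W(\psi_+,\psi_-)}=Rf(x)-Vf(x),
\end{equation}
where $Vf(x)=-\Phi(x)J\int_x^b\Phi^tf$ is entire in $\lambda$. The Lagrange
identity gives $R(L-\lambda)f=V(L-\lambda)f=f$.

By (\ref{as2}), $Rf(x)=O(|k|^d)$ for $\Im k\ge h$. By (\ref{phi}),
$Vf(x)=O(|k|^d)$ for $|\Im k|\le h$. In both cases $d$ does not depend on $f$.
Iterating $Rf=(RLf-f)/\lambda$, and the same identity for $V$, we find that
$Rf(x)$ and $Vf(x)$ both equal $-f(x)/\lambda+O(\lambda^{-2})$ in their
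respective regions.

Integrate (\ref{RV}) in $d\lambda$ along the segment from $k=-t+ih$ to
$k=t+ih$. For $Rf$, replace the segment by the upper semicircle built on it.
The integral tends to $2\pi if(x)$ as $t\to\infty$. The integral of $Vf$
depends only on the endpoints in the $\lambda$-plane, and
$(-t+ih)^2=(t-ih)^2$. So it may be taken along the vertical segment from
$t-ih$ to $t+ih$, and it is $O(1/t)$.

This proves the first formula in (\ref{inv}). By (\ref{phi}) the integral
converges absolutely in every seminorm on $I$. Pairing it with $g$ gives the
second formula. In particular, the Fourier transform is injective.

\subsection{The image of the transform}

Let $F\in PW_a\times PW_a$, and take $b>a$. The formula
$$
f(x)=\frac1{2\pi i}\int_{\Im k=h}\Phi(x)\cN F\,d\lambda
$$
defines an element of $\cF$ on $[-b,b]$. The row $\Phi(x)\cN$ is $\psi_+(x)$
times a bounded row. For regular $x>a$ the integrand is therefore
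$O(|k|^{-3}e^{-(x-a)\Im k})$, and letting $h\to\infty$ gives $f(x)=0$. For
$x<-a$ we argue in the same way with $\cN^t$ and $\psi_-$. Extend $f$ by zero.

Let $\phi=\Phi(\cdot,\mu)\xi$, where $\mu$ is any complex number and $\xi$ is
a constant column. Take $h>|\mu|^{1/2}$. By the Lagrange identity,
$$
(f,\phi)=\frac1{2\pi i}\int_{\Im k=h}
\frac{\bigl[W(\phi,\Phi)\bigr]_{x=-b}^{x=b}\;\cN F}{\mu-\lambda}\,d\lambda .
$$
The term at $x=b$ vanishes, again by letting $h\to\infty$. In the term at
$x=-b$ write $\cN=\cN^t+J$. The part with $\cN^t$ vanishes for the same
reason. What remains is the integral of $W(\phi,\Phi)JF/(\lambda-\mu)$ along a
parabola which goes clockwise around $\mu$. The numerator is entire and
decreases rapidly inside the parabola. At $\lambda=\mu$ we have
$W(\phi,\Phi)J=-\xi^t$. Hence $(f,\phi)=\xi^tF(\mu)$, that is, $\hat f=F$.
Theorem~\ref{t2} is proved. \qed

\subsection{The spectral measure}

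Let $u$ be real and $X\subset(-b,b)$. Extend $u$ from $[-b,b]$ to a real
periodic potential with no further singularities on a period. Apply
Theorem~\ref{t1}(b) with $\kap=1$.

By Pontryagin's theorem \cite{IKL}, $E$ contains an $L$-invariant nonpositive
subspace $Y$ of dimension $l_X$. Its orthogonal complement is nonnegative. Let
$\bar q_b$ be the characteristic polynomial of $L|_Y$, scaled so that its
coefficient vector has length one, and let $p_b=q_b\bar q_b$. Then
$q_b(L)E\perp Y$, so the form $\la p_b(L)f,f\ra=\la q_b(L)f,q_b(L)f\ra$ is
nonnegative on $E$.

The operator $L$ is symmetric for this form, so it can be diagonalized on the
quotient by the kernel of the form. On $E$ the form is therefore a sum of
terms $|\la f,\phi\ra|^2$, where each $\phi\in E$ is an eigenfunction with a
real eigenvalue. The same is true on $H$, with
$\phi=p_b(\lambda_\nu)^{1/2}\Psi_\nu$. Write each $\phi$ as
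$\Phi(\cdot,\lambda)\xi$ on $[-b,b]$, and place the mass $\xi\xi^*$ at
$\lambda$. We obtain a nonnegative matrix measure $\sigma_b$ such that
\begin{equation}\label{sb}
\la p_b(L)f,f\ra=\int\hat f^*\,d\sigma_b\,\hat f
\end{equation}
for all $f\in\cF$ supported in $(-b,b)$.

For fixed $f$ the left side is bounded as $b\to\infty$. Near any $\lambda_0$,
the transforms of two suitable functions are linearly independent. So the
$\sigma_b$ are locally uniformly bounded. Along a subsequence, $q_b\to q\ne0$
and $\sigma_b\to\sigma$ vaguely. Formula (\ref{sb}) for $Lf$ shows that the
part of the integral over $|\lambda|>t$ is $O(t^{-2})$, uniformly in $b$. Thus
(\ref{sb}) holds in the limit for all $f\in\cF^c$.

By polarization and Theorem~\ref{t2}, we have $PW\subset L^2(\tr\sigma)$, and
(\ref{defin}) holds whenever the entries of $G$ are products of two elements
of $PW$. Such products span $PW$. Indeed, every function in $C_c^\infty(\RR)$
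is a finite sum of convolutions of two such functions \cite{DiM}. So an element
of $PW$ is a finite sum of products $F_1(k)F_2(k)$ of Fourier transforms of
test functions. The even part of such a product is
$F_1^{ev}F_2^{ev}+(kF_1^{odd})(F_2^{odd}/k)$. This proves (\ref{defin}), and
shows that $PW\subset L^1(\tr\sigma)$.

Formula (\ref{exp3}) follows from (\ref{inv}) and (\ref{defin}). Its absolute
convergence follows from (\ref{phi}), since $e^{b|\Im k|}\le1+2|\cos bk|$ for
real $\lambda$.

Conversely, (\ref{defin}) implies that the metric is nonnegative on
$q(L)\cF^c$. By Theorem~\ref{t2}(a) this subspace has codimension $2\deg q$.
So $l_X<\infty$ by Statement~\ref{st1}, and $X$ is finite. \qed

\section*{Appendix 3. Proofs of Theorems~\ref{t4} and~\ref{t5}}
\addtocounter{section}{1}\setcounter{subsection}{0}

\subsection{Periodic case}

Let $\cT(\lambda)$ be the monodromy matrix in the basis $\Phi$. Its projection
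onto the eigenline of $\kap$ is $(\cT-\kap^{-1})/(\kap-\kap^{-1})$. This gives
$$
\omega_f=\frac1{2\pi i}\,\Phi\,(\cT-\kap^{-1})J\hat f\,
\frac{d\lambda}{\kap-\kap^{-1}} .
$$
On $\Gamma$ we have $d\lambda/(\kap-\kap^{-1})=d\kap/(\kap\Delta')$. So
$\omega_f$ is holomorphic unless $\Delta^2-4=\Delta'=0$.

Let $\kap=e^{i\theta}\ne\pm1$. Then $\theta$ and $\Psi$ are locally holomorphic
in $\lambda$. Integrating $W(\partial_\lambda\Psi,\Psi^*)'=\Psi\Psi^*$ over a
period, we get
\begin{equation}\label{dth}
\int_0^T\Psi\Psi^*=iW(\Psi,\Psi^*)\frac{d\theta}{d\lambda},
\qquad\mbox{so}\qquad
\omega_f=\frac{(f,\Psi^*)\Psi}{\int_0^T\Psi\Psi^*}\,\frac{d\theta}{2\pi}.
\end{equation}

Consider $\lambda$ on $C$, with a Bloch solution $\Psi=Bv$, $\|v\|_N=1$, where
$B$ is taken from Lemma~\ref{lemP}. Then $\tilde Lv=\lambda v$, and
$|\lambda|\,\|v\|_0\le C$ because $N\geq2$. By (\ref{gard}), there is $\Lambda$
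such that $\int_0^T|\Psi|^2\ge c/2$ whenever $|\lambda|>\Lambda$. Such
$\lambda$ is real by symmetry of $L$, and we may take $\Psi^*=\bar\Psi$.

By the equation for $v$, each seminorm of $\Psi$ grows at most polynomially in
$\lambda$, uniformly in $\theta$. Hence
$(f,\Psi^*)=\lambda^{-d}(L^df,\Psi^*)$ decreases faster than any power. The
number of eigenvalues with $|\lambda|<t$ is $O(\sqrt t)$ uniformly in
$\theta$, since $\tilde L$ is a bounded perturbation of $-\partial^2$. By
(\ref{dth}), the integral over $|\lambda|>\Lambda$ converges absolutely. The
rest of $C$ is a finite union of arcs, so $\omega_f$ is absolutely integrable
on it away from its poles.

Put $f_\theta=\sum_{d\in\ZZ}e^{-id\theta}f(\cdot+dT)\in\cF_{e^{i\theta}}$. Then
$f=\frac1{2\pi}\int_0^{2\pi}f_\theta\,d\theta$ and
$\int_0^Tf_\theta\Psi^*=(f,\Psi^*)$. For all but countably many $\theta$, we
have $\kap\neq\pm1$ and $\Delta'\ne0$ at all roots of $\Delta=2\cos\theta$.
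Then $\int_0^T\Psi\Psi^*\ne0$ by (\ref{dth}), so there are no associated
functions. Theorem~\ref{t1} and biorthogonality give
$$
f_\theta=\sum_{\Delta(\lambda)=2\cos\theta}
\frac{(f,\Psi^*)\Psi}{\int_0^T\Psi\Psi^*}.
$$
Integrate this over $|e^{2i\theta}-1|\ge\varepsilon$, use (\ref{dth}) and
Fubini's theorem, and let $\varepsilon\to0$. \qed

\subsection{Decreasing case}

Let $X\subset(-b,b)$. The classical estimates of Jost solutions on $|x|\ge b$
give (\ref{pair}) and $\phi_\pm(\pm b)=e^{ikb}(1+O(1/k))$ in the closed upper
half-plane. So $\phi_\pm$ satisfy (\ref{as2}), they satisfy (\ref{as1}) at
regular points, and $\alpha=1+O(1/k)$. For real $k\ne0$ write
$$
\phi_-(x,k)=\alpha\,\phi_+(x,-k)+\beta\,\phi_+(x,k).
$$
The Wronskian $W(\phi_-,\bar\phi_-)$ is constant across $X$, so
$|\alpha|^2=1+|\beta|^2$. Hence the zeros of $\alpha$ can accumulate only at
$0$.

For $f\in\cF^c$, take $b$ beyond its support. Formulas (\ref{inv}) and
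(\ref{RV}) give
$$
f=\frac1{2\pi}\int_{\Im k=h}\frac{(f,\phi_-)}{\alpha}\,\phi_+\,dk .
$$
The integrand decreases rapidly in the strip $0\le\Im k\le h$, in every
seminorm. Move the line down to the real axis, leaving a semicircle of radius
$\varepsilon$ above the origin. The semicircle and the small circles around
the $k_\nu$ are closed curves in the $\lambda$-plane. On them we may add the
entire function $Vf$ from (\ref{RV}). This gives (\ref{exp5}).

Suppose that $xu$ is integrable near $\pm\infty$. Then $\phi_\pm$ extend
continuously to $k=0$. We claim that $1/\alpha$ is bounded near $0$. This is
clear if $W(\phi_+,\phi_-)\ne0$ at $k=0$. Otherwise
$\phi_-(\cdot,0)=\gamma\phi_+(\cdot,0)$ with real $\gamma\ne0$. For a real
potential with finite first moment, Aktosun and Klaus \cite{AK} proved that
$$
\frac{\phi_\pm'}{\phi_\pm}(x,k)=\frac{\phi_\pm'}{\phi_\pm}(x,0)
\pm\frac{ik}{\phi_\pm(x,0)^2}+o(k),\qquad k\to0,\quad\Im k\ge0,
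$$
at every point where $\phi_\pm(x,0)\ne0$. This applies to $\phi_\pm$ for
$\pm x\geq b$. By the Lagrange identity,
$W(\phi_\pm(\cdot,0),\phi_\pm(\cdot,k))$ changes only by $O(k^2)$ between two
regular points. So both formulas hold at a common regular point. Subtracting
them gives $\alpha\to(\gamma+\gamma^{-1})/2\ne0$, which proves the claim. Thus
the zeros $k_\nu$ are finite in number, and the semicircle contributes nothing
as $\varepsilon\to0$.

Finally, let $f$ be of Schwartz class at infinity, and let the derivatives of
$u$ be bounded there. Cut $f$ off at a distance tending to infinity. The
remainder $g$ vanishes on any fixed $[-b,b]$, and $\|L^dg\|_{L^1}\to0$ for
every $d$. For real $|k|\ge\varepsilon$, the function $\phi_-/\alpha$ is
uniformly bounded on $|x|\ge b$. This holds with $\varepsilon=0$ in the case of
a finite first moment. Hence
$|(g,\phi_-)/\alpha|\le C_d(1+k^2)^{-d}(\|g\|_{L^1}+\|L^dg\|_{L^1})$. On the
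circles, (\ref{green}) bounds each seminorm of $Rg$ on $[-b,b]$ by
$C\|g\|_{L^1}$. So every term of (\ref{exp5}) passes to the limit. \qed

\section*{Appendix 4. Proof of Theorem~\ref{t6}}
\addtocounter{section}{1}\setcounter{subsection}{0}

We establish (\ref{chain}) and Lemma~\ref{lemP} for order $r$, and then
indicate the changes in the rest of Appendix~1.

{\bf Exponents.} By Fuchs's theorem, each $x_j$ is a regular singular point.
Its exponents are the orders of the nonzero solutions. They are distinct
integers $\tau_1<\ldots<\tau_r$, independent of $\lambda$. Their sum is
$r(r-1)/2$, because $L$ has no term $D^{r-1}$. So $\tau_1\le0$. If $\tau_1=0$,
the solutions are holomorphic with a constant nonzero Wronskian, and $L$ is
regular at $x_j$. A node is now a point where the order of a solution exceeds
$\tau_1$. Nodeless solutions exist on compact intervals for the same reason as
before.

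{\bf One step.} For a nodeless $\psi$ with eigenvalue $\mu$, put
$Q_1=D-D\psi/\psi$. Then $L-\mu=B_1Q_1$ with $B_1$ of order $r-1$. The operator
$L_1=Q_1B_1+\mu$ has the same form as $L$, has no new singular points, and is
Fuchsian. For $\lambda\ne\mu$, the operator $Q_1$ maps the solutions for $L$
bijectively onto those for $L_1$. So the local monodromy of $L_1$ is trivial
for $\lambda\ne\mu$, and for $\lambda=\mu$ by continuity. Thus $L_1$ is
s-meromorphic.

Multiplying the indicial polynomials of the factors, we find that the
exponents of $L_1$ are
$$
\tau_2-1,\ \ldots,\ \tau_r-1,\ \tau_1+r-1 .
$$
The sum of their squares differs from the old sum by $2r\tau_1$, which is
negative at a singular point. So after finitely many steps the operator
$\tilde L$ is smooth. We get the operator identities in (\ref{chain}), with $B$
of order $N(r-1)$.

{\bf The spaces.} The operator $Q$ sends solutions to smooth functions, so
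$Q\cF^L\subset C^\infty$. Conversely, every finite jet at $x_j$ is the jet of a
finite sum of solutions for $\tilde L$, even with all eigenvalues in
$\Im\lambda>0$. Indeed, a functional on finite jets can be written as
$v\mapsto\sum_{d<r}(\partial^dp_d(\tilde L)v)(x_j)$, with polynomials $p_d$. If
it kills all these solutions, then all $p_d$ vanish. Hence
$BC^\infty\subset\cF^L$.

{\bf Periodic reduction.} Let $\lambda=k^r$, and let $\omega_1,\ldots,\omega_r$
be the $r$-th roots of unity. Take $k$ in a narrow closed sector in which the
numbers $\Im(\omega_\nu k)$ are distinct and nonzero. On $[0,T]$, the operator
$\tilde L$ has Birkhoff solutions, holomorphic in large $k$, with
$\tilde e_\nu^{(d)}=(i\omega_\nu k)^de^{i\omega_\nu kx}(1+O(1/k))$
\cite[\S4]{Nai}. In the basis of normalized functions $B\tilde e_\nu$, the
shift by $T$ has the matrix $(1+O(1/k))\diag(e^{i\omega_\nu kT})$.

No multiplier is unimodular. To see this, subtract $\kap$ from the matrix and
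divide the $\nu$-th column by $\max(1,|e^{i\omega_\nu kT}|)$. The result is
close to a diagonal matrix with unimodular entries. The dominant multiplier is
simple, and its eigenvector is the dominant basis vector up to $O(1/k)$. The
rest of the proof of Lemma~\ref{lemP} applies without change. So
$B:C^\infty_\kap\to\cF^L_\kap$ is an isomorphism.

{\bf Decomposition.} The eigenvalues of $D^r$ in $C_\kap^\infty$ have size
$\asymp j^r$ and multiplicity at most two. Their distinct moduli are separated
by gaps $\asymp j^{r-1}$. The difference $\tilde L-D^r$ has order at most
$r-2$. On circles of radius $\delta j^{r-1}$ around the eigenvalues, and on
large circles through the middles of the gaps, we have
$\|(\tilde L-D^r)(D^r-\lambda)^{-1}\|=O(1/j)$ in every $H^s_\kap$. This gives
(\ref{proj}), hence (\ref{norms}), and so the first assertion.

{\bf The metric.} Let $L$ be formally self-adjoint. For solutions $\psi,\phi$
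with eigenvalues $\lambda,\mu$ in the open upper half-plane, the product
$(\lambda-\bar\mu)\psi\bar\phi$ is the derivative of a function in $\cE$. So
$\psi\bar\phi$ has no residues. By the statement on jets, $f\bar g$ has no
residues for $f,g\in\cF^L_\kap$. The count of negative squares in
Statement~\ref{st1}, Lemma~\ref{lemM} with $N(r-1)$ in place of $N$, and the
proof of Theorem~\ref{t1}(b) now apply as written. \qed

\begin{rem}
{\rm
a) The space $\cF^c$ on the whole line can also be completed. For finite $X$
it is nondegenerate with $l_X$ negative squares, so it has a unique Pontryagin
completion \cite{IKL}. For periodic $u$, the operator $M$ of Lemma~\ref{lemM}
has no kernel for any unitary multiplier, and so is invertible in $L^2(\RR)$.
Thus $H^N(\RR)$ with the form $\int(Mv)\bar w$ is a Krein space. The map
$f\mapsto P(\tilde L)^{-1}Qf$ embeds $\cF^c$ in it isometrically. The image
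contains $C_c^\infty(\RR)$ and is therefore dense.

b) Theorems~\ref{t2}--\ref{t5} are proved here for second order operators
only. We have not studied the KdV dynamics of infinite-gap admissible
potentials.
}
\end{rem}

\end{document}
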